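\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=80pt]{geometry}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\AGL}{\mathrm{AGL}}
\renewcommand{\wr}{\mathop{\mathrm{wr}}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\alt}{\mathbf{a}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{de}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\title{Sharp exponents for separating subsets from their images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a transitive permutation group $G$ of degree $n$, let $\m(G)$ be the least size of a set that meets all of its images. We determine $\m(G)$ within a factor $O(\log n)$ for every primitive group. Outside the alternating and symmetric groups the largest exponent is $5/9$, which answers a question of Barbieri, Lek\v se, Poto\v cnik and Rekv\'enyi in the negative. For transitive groups not containing $\Alt(n)$, we show that $\m(G)$ equals the largest degree of an alternating composition factor, up to an optimal error $O(n^{2/3})$. We also find, for every odd $k$, the order of magnitude of the least number of edges in two $k$-uniform hypergraphs that do not pack.
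\end{abstract}

\maketitle

\section{Introduction}

We start from a problem about hypergraphs. Two $k$-uniform hypergraphs on $m$ vertices \emph{pack} if they can be placed on the same $m$ vertices without a common edge. How many edges must they have in total if they do not pack? Averaging shows that the order is at least $m^{k/2}$ (see \cite{Naroski}). Konarski, Wo\'zniak and \.Zak \cite{KWZ} proved that this is the correct order for even $k$. For odd $k\ge3$ they obtained an upper bound of order $m^{(k^2-k-1)/(2k-3)}$, leaving a gap in the exponent.

This problem concerns the action of $\Sym(m)$ on $k$-subsets. Motivated by the case of graphs, Barbieri, Lek\v se, Poto\v cnik and Rekv\'enyi \cite{BLPR} introduced the corresponding parameter for all transitive groups.

\begin{de}
Let $G$ be transitive on a set $\Omega$ of size $n\ge2$. A set $A\subseteq\Omega$ is \emph{self-separable} if $A\cap A^g=\emptyset$ for some $g\in G$. The least size of a set that is not self-separable is denoted by $\m(G)$.
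\end{de}

They showed that $\sqrt n\le\m(G)\le\lceil(n+1)/2\rceil$, classified the groups attaining the upper bound, and bounded $\m(G)$ for several families of primitive groups. They asked whether $\m(G)=O(\sqrt n)$ for all primitive groups other than $\Alt(n)$ and $\Sym(n)$ and, if not, for which primitive groups this holds \cite[Sections~1 and~2.4]{BLPR}.

We find the exponent of $\m(G)$ for every primitive group. The values that occur are $1/2$ and
\[1,\quad \frac59,\quad \frac{13}{25},\quad \frac{25}{49},\quad\dots,\quad \frac12+\frac1{2K^2},\quad\dots\qquad(K\text{ odd}).\]
The main step also settles the order of magnitude in the hypergraph problem. We then obtain an asymptotic formula for all transitive groups in which $\m(G)$ is much larger than $n^{2/3}$.

The next section collects the statements. Logarithms are natural. We write $f\ll g$ for $f=O(g)$, and $f\asymp g$ for $f\ll g\ll f$. Implied constants are absolute unless a subscript says otherwise.

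\section{Results}

\subsection{Transitive permutation groups}
Let $\alt(G)$ be the largest $d\ge5$ such that $\Alt(d)$ is a composition factor of $G$, or $0$ if there is no such $d$.

\begin{thmx}\label{thm:transitive}
Let $G$ be a transitive group of degree $n$ that does not contain $\Alt(n)$. Then
\[\m(G)=\alt(G)+O(n^{2/3}).\]
If $n$ is large and $d=\alt(G)>n^{2/3}$, then $d$ is a proper divisor of $n$ and $|\m(G)-d|\le n/d+1$. The error term $O(n^{2/3})$ is optimal: the imprimitive group $\Sym(d)\wr\Sym(d)\wr\Sym(d)$ of degree $d^3$ has $\m(G)>d^2/4$.
\end{thmx}

In particular, as $n\to\infty$, the limit points of $\m(G)/n$ over all transitive groups are $0$ and $1/2,1/3,1/4,\dots$. The classification in \cite{BLPR} describes the groups at the very top of this range. Theorem~\ref{thm:transitive} is proved in Section~\ref{sec:transitive}.

\subsection{Primitive permutation groups}
A primitive group $G$ is \emph{large-base of type $(m,k,\ell)$}, where $m\ge5$, $1\le k<m/2$ and $\ell\ge1$, if
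\[\Alt(m)^\ell\le G\le\Sym(m)\wr\Sym(\ell)\]
in the product action on $\ell$-tuples of $k$-subsets of $[m]=\{1,\dots,m\}$. We always write $K=k\ell$. For a primitive group $G$, put
\[\theta=\theta(G)=\begin{cases}\dfrac12+\dfrac1{2K^2}&\text{if $G$ is large-base and $K$ is odd},\\[2mm] \dfrac12&\text{otherwise}.\end{cases}\]

\begin{thmx}\label{thm:primitive}
Every primitive group $G$ of degree $n$ satisfies
\[\frac{n^{\theta}}{\log n}\ll\m(G)\ll n^{\theta}\log n.\]
\end{thmx}

The constants are absolute, so $k$ and $\ell$ may grow with $n$. The square-root bound proposed in \cite{BLPR} has to be replaced by the following one.

\begin{thmx}\label{thm:59}
Let $G$ be a primitive group of degree $n$ that does not contain $\Alt(n)$. Then $\m(G)\ll n^{5/9}$, unless $G$ is large-base of type $(m,1,3)$, in which case
\[n^{5/9}(\log n)^{1/3}\ll\m(G)\ll n^{5/9}(\log n)^{2/3}.\]
\end{thmx}

The bound $n^{5/9}$ is attained by $\Sym(m)$ acting on triples, as the next theorem shows.

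\begin{thmx}\label{thm:fixed}
Let $G$ be large-base of type $(m,k,\ell)$ and degree $n$. If $\ell=1$ or $K$ is even, then $\m(G)\asymp_K n^\theta$. In particular, for fixed odd $k$, the least total number of edges in two $k$-uniform hypergraphs on $m$ vertices that do not pack has order
\[m^{(k^2+1)/(2k)}.\]
\end{thmx}

This improves the lower bound in \cite{KWZ} for every odd $k\ge3$, and the upper bound for every odd $k\ge5$. These three theorems are proved in Sections~\ref{sec:upper}--\ref{sec:primitive}.

\subsection{Logarithmic factors}
The square-root bound remains false when all large-base groups are excluded (see Section~\ref{sec:affine}).

\begin{thmx}\label{thm:affine}
If $d>30$ and $n=2^d$, then $\m(\AGL_d(2))>\sqrt{(n\log n)/5}$.
\end{thmx}

Thus the upper bound in Theorem~\ref{thm:primitive} needs some power of $\log n$. We have not determined the best power, so the problem of deciding which primitive groups satisfy $\m(G)\ll\sqrt n$ is solved here only up to a logarithmic factor.

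\begin{question}
What are the correct powers of $\log n$ for $\AGL_d(2)$ and for the groups of type $(m,1,3)$?
\end{question}

The classification of finite simple groups is used only through Mar\'oti's bound \cite{Maroti}. Theorems~\ref{thm:fixed} and~\ref{thm:affine} do not depend on it.

\section{Properties of inseparable pairs}

Let $G$ be transitive on $\Omega$, with $|\Omega|=n$. Call a pair $(X,Y)$ of subsets \emph{inseparable} if $X^g\cap Y\ne\emptyset$ for all $g\in G$. Then $X\cup Y$ is not self-separable, so $\m(G)\le|X|+|Y|$. We use freely two facts from \cite{BLPR}. First, $\m(H)\le\m(G)$ for transitive $H\le G$. Second, $\m(G)\ge\sqrt n$, because the mean of $|A\cap A^g|$ is $|A|^2/n$.

The following is the standard covering argument. Random constructions of hypergraphs that do not pack already appear in \cite{Alon}.

\begin{lemma}\label{lem:hit}
Given $N$ subsets of a finite set, each of density at least $\delta>0$, there is a set of at most $\delta^{-1}\log(eN)$ points meeting all of them. Hence a nonempty set $X\subseteq\Omega$ with at most $N$ images lies in an inseparable pair $(X,Y)$ with $|Y|\le(n/|X|)\log(eN)$. In particular, $\m(G)\ll\sqrt{n\log|G|}$.
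\end{lemma}
\begin{proof}
Choose $\lfloor\delta^{-1}\log N\rfloor+1$ points independently at random. The expected number of missed subsets is less than $1$. For the last claim take $|X|=\min\{n,\lceil\sqrt{n\log(e|G|)}\rceil\}$.
\end{proof}

Let $B_0\subset B_1\subset\dots\subset B_h=\Omega$ be a maximal chain of blocks, with $|B_0|=1$. The stabiliser of $B_i$ induces a primitive group $H_i$ on the $d_i$ images of $B_{i-1}$ inside $B_i$. We call $H_1,\dots,H_h$ the \emph{components} of $G$ along this chain. The next lemma is a version for pairs of the product bound in \cite[Section~2.3]{BLPR}.

\begin{lemma}\label{lem:wreath}
If $D$ is a product of some of $d_1,\dots,d_h$, then $\m(G)\le D+n/D$. If $(X,Y)$ is inseparable for $H_i$, then $\m(G)\le(n/d_i)|X|+|Y|$.
\end{lemma}
\begin{proof}
The group $G$ embeds in the imprimitive wreath product $H_1\wr\cdots\wr H_h$. If $(X_j,Y_j)$ is inseparable for $H_j$ for every $j$, then $(\prod X_j,\prod Y_j)$ is inseparable for this wreath product: a common point is found coordinate by coordinate, starting with $j=h$. Both claims follow, since a point and the whole domain form an inseparable pair in either order.
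\end{proof}

\begin{lemma}\label{lem:order}
Let $G$ be primitive of degree $n$. If $G$ is not large-base, then $\log|G|\ll\log^2n$. If $G$ is large-base, then $\log|G|\ll n^{1/2}\log n$ for $K=2$, and $\log|G|\ll n^{1/3}\log n$ for $K\ge3$.
\end{lemma}
\begin{proof}
By \cite[Theorem~1.1]{Maroti}, either $G$ lies between $\Alt(m)^\ell$ and $\Sym(m)\wr\Sym(\ell)$ in product action on $k$-subsets (possibly with $m\le4$), or $G$ is one of four Mathieu groups, or $|G|<n^{1+\log_2n}$. In the first case $m^\ell\le n$, so $\log|G|\ll m\log n+\log^2n$. For large-base groups, $\binom m2\le n$ if $K=2$, and $\binom m3\le n$ if $K\ge3$.
\end{proof}

\section{Upper bounds for large-base groups}\label{sec:upper}

In this section and the next, $K\ge2$ and $V$ is the disjoint union of \emph{parts} $V_1,\dots,V_\ell$ of size $m$. An \emph{edge} is a subset of $V$ with $k$ points in each part. The group $W=\Sym(m)\wr\Sym(\ell)$ acts on the $n=\binom mk^\ell$ edges. With $\rho=k/m<1/2$, we have
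\begin{equation}\label{eq:basic}
\rho^{-K}\le n\le(e/\rho)^K,\qquad K\le\log_2n,\qquad K\log(m\ell)\le\log n+K\log K.
\end{equation}

\begin{lemma}\label{lem:core}
Let $1\le j\le K$ be an integer, let $\rho^j\le\delta\le1$, and put $\sigma=\delta^{1/j}/\rho$. Then
\[\m(W)\ll\delta n+\sigma K\log(m\ell)/\delta.\]
\end{lemma}
\begin{proof}
Let $S$ have $\min\{m,k+\lceil\sigma k\rceil\}$ points in each part, so that $|S|\le3\sigma K$. Draw the points of a random edge one at a time. Each lies in $S$ with conditional probability at least $\sigma\rho=\delta^{1/j}$. Thus at least $\delta n$ edges contain a $j$-subset of $S$. A given $j$-set lies in at most $\rho^jn\le\delta n$ edges. We can therefore choose some $j$-subsets of $S$ so that the set $X$ of edges containing one of them satisfies $\delta n\le|X|\le2\delta n$. The image $X^g$ depends only on the restriction of $g$ to $S$, so Lemma~\ref{lem:hit} applies with $N=(m\ell)^{|S|}$.
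\end{proof}

\begin{lemma}\label{lem:upper}
We have $\m(W)\ll n^\theta\log n$. If $K=3$, then $\m(W)\ll n^{5/9}(\log n)^{2/3}$.
\end{lemma}
\begin{proof}
We may suppose that $n$ is large.

\smallskip\noindent\textsc{Assume that $\rho\ge100^{-K}$.}
If $\rho>1/3$, then $m\ell<3K$, so $\log|W|\ll\log^2n$ and Lemma~\ref{lem:hit} suffices. Otherwise put $\delta=n^{-1/2}\log n$. By \eqref{eq:basic}, $\rho^K\le\delta\le\rho^{K/4}$. The least $j$ with $\rho^j\le\delta$ satisfies $K/4\le j\le K$, and then $\sigma\le\rho^{-1/j}\le100^4$. Lemma~\ref{lem:core} gives $\m(W)\ll\sqrt n\log n$.

From now on $\rho<100^{-K}$, and hence $K\log(m\ell)\le2\log n$. This includes the case $K=3$, as $n$ is large.

\smallskip\noindent\textsc{Assume that $K$ is odd.}
Take $j=(K+1)/2$ and $\delta=n^{\theta-1}(\log n)^{j/K}$. Then $1\ge\delta\ge n^{-1/2}\ge(\rho/e)^{K/2}\ge\rho^j$, and
\[\sigma\le n^{1/K}\delta^{1/j}=n^{2\theta-1}(\log n)^{1/K}.\]
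Lemma~\ref{lem:core} gives $\m(W)\ll n^\theta(\log n)^{j/K}$, which proves both claims.

\smallskip\noindent\textsc{Assume that $\ell=1$ and $k=2r$.}
Put $b=\binom kr$, and let $u=k+i$ be the least integer with $\binom{u-r}r\ge\sqrt b$. Then $1\le i\le r$. From $2^{r/2}\le\binom{r+i}i\le(2er/i)^i$ we get $i\gg r$, so $\binom{u-r}r=\frac{r+i}i\binom{u-r-1}r\ll\sqrt b$. Since $nb=\binom mr\binom{m-r}r\asymp\binom{m-r}r^2$, it follows that
\[\xi:=\binom{m-r}r\Big/\binom{u-r}r\asymp\sqrt n.\]
Fix an $r$-set $R$. By Lemma~\ref{lem:hit}, there is a set $X$ of $O(\xi\log n)$ edges containing $R$ such that every $u$-set containing $R$ contains a member of $X$. By the same lemma, there is a family $\mathcal U$ of $O\big(\binom mr\binom ur^{-1}\log n\big)$ sets of size $u$ covering all $r$-sets. Let $Y$ consist of the edges contained in members of $\mathcal U$. Then
\[|Y|\ll\binom uk\binom mr\binom ur^{-1}\log n=\frac n\xi\log n.\]
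For each $g$, some $U\in\mathcal U$ contains $R^g$, and so contains an edge of $X^g$. Thus $(X,Y)$ is inseparable.

\smallskip\noindent\textsc{Assume that $\ell\ge2$ and $K$ is even.}
Write the domain as $\Delta^\ell$, where $N=|\Delta|=\binom mk>100^\ell$, and put $t=\lfloor\ell/2\rfloor$. The product of the primes up to $\ell$ is at most $4^\ell$, so some integer $M\in[N,N+4^\ell]$ is coprime to $\ell!$. Evaluate the polynomials of degree less than $t$ over $\mathbb Z/M\mathbb Z$ at $1,\dots,2t$, and apply a surjection $\mathbb Z/M\mathbb Z\to\Delta$ in each coordinate. By interpolation, the resulting set $Q\subseteq\Delta^{2t}$ projects onto any $t$ coordinates surjectively. Also $|Q|\le M^t\le2N^t$.

Fix $\alpha\in\Delta$. If $\ell$ is even, then $(\{\alpha\}^t\times\Delta^t,Q)$ is inseparable, so
\begin{equation}\label{eq:even}
\m(W)\le3\sqrt n.
\end{equation}
If $\ell$ is odd, then $k$ is even. The previous case gives a set $A_0\subseteq\Delta$ of size $O(\sqrt N\log N)$ that is not self-separable for $\Sym(m)$. Let $X=\{\alpha\}^t\times A_0\times\Delta^t$, and let $Y$ consist of the tuples obtained by inserting a member of $A_0$ anywhere in a member of $Q$. This pair is inseparable, and $|X|+|Y|\le3\ell N^t|A_0|\ll\sqrt n\log n$.
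\end{proof}

\begin{lemma}\label{lem:fixed}
If $\ell=1$ or $K$ is even, then $\m(W)\ll_Kn^\theta$.
\end{lemma}
\begin{proof}
We may take $m$ large in terms of $K$. If $\ell$ is even, use \eqref{eq:even}. If $k$ is even, fix $k/2$ points in each part, as in \cite{BLPR}. The edges containing all these points number at most $m^{K/2}$ and form a set that is not self-separable.

Now let $\ell=1$ and $k=2r+1$. We modify the construction of \cite{KWZ}, using $(r+1)$-sets in place of $(k-1)$-sets. Split $V$ into $s=\lceil m^{1/k}\rceil$ nearly equal classes. For each $(r+1)$-subset of a class, put one edge containing it into $Y$. Fix a set $S$ of $rs+1$ points, and let $X$ consist of the edges with at least $r+1$ points in $S$. Every image of $S$ has $r+1$ points in one class, so $(X,Y)$ is inseparable. Finally,
\[|X|+|Y|\ll_ks^{r+1}m^r+m^{r+1}s^{-r}\ll_km^{(k^2+1)/(2k)}\ll_k n^\theta.\qedhere\]
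\end{proof}

\section{Lower bounds for large-base groups}\label{sec:lower}

\subsection{Completing a partial permutation}
We first pass from alternating to symmetric groups.

\begin{lemma}\label{lem:parity}
If $m\ge4K$, then $\m(\Sym(m)^\ell)\le2\m(\Alt(m)^\ell)$.
\end{lemma}
\begin{proof}
Suppose that $A$ is not self-separable for $\Alt(m)^\ell$. Let $P$ be generated by one random transposition on each part. The $P$-orbit of an edge has expected size at most $(1+2k/m)^\ell\le2$, so $|A^P|\le2|A|$ for some choice of $P$. Since $\Sym(m)^\ell=P\,\Alt(m)^\ell$, the set $A^P$ is not self-separable for $\Sym(m)^\ell$.
\end{proof}

Fix a set $A$ of edges. A \emph{cell} is a pair $(v,x)$ of points in the same part; it lies in \emph{row} $v$ and \emph{column} $x$. Rows and columns are \emph{lines}, and a \emph{matching} is a set of cells with no two in a line. We identify $g\in\Sym(m)^\ell$ with the matching $\{(v,v^g)\mid v\in V\}$. A \emph{conflict} is a matching of $K$ cells whose rows form an edge of $A$ and whose columns form an edge of $A$. There are $|A|^2(k!)^\ell$ conflicts, and $A\cap A^g=\emptyset$ exactly when $g$ contains none of them.

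Put $q=(m-m/K)^{-1}$, so that $(qm)^K\le4$. Given a matching $F$, call a line \emph{free} if $F$ misses it, and call a conflict $C$ \emph{alive} if $C\cup F$ is a matching. The \emph{load} of a free line is the sum of $q^{|C\setminus F|}$ over the alive conflicts $C$ that meet it. A free line is \emph{heavy} if its load exceeds $1/(8K)$.

When no line is heavy we can apply the lopsided local lemma of Erd\H os and Spencer \cite{ES}, as Lu and Sz\'ekely \cite{LS} did for hypergraph packing. We use the following form. Suppose that finitely many events are the vertices of a graph, and that no event becomes more likely on conditioning on the failure of any set of its non-neighbours. If the probabilities in every closed neighbourhood sum to at most $1/4$, then all the events fail with positive probability.

\begin{lemma}\label{lem:finish}
Suppose that $|F|+K\le m/K$, that $F$ contains no conflict, and that no line is heavy. Then $A$ is self-separable for $\Sym(m)^\ell$.
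\end{lemma}
\begin{proof}
Choose $g\supseteq F$ uniformly at random. For an alive conflict $C$, the set $D=C\setminus F$ is nonempty, and the event $D\subseteq g$ has probability at most $q^{|D|}$. Join two such events if their sets $D$ meet a common line. Since $D$ meets at most $2K$ lines, each closed neighbourhood has total probability at most $1/4$.

To check the remaining hypothesis, let $D'$ be any possible restriction of $g$ to the rows of $D$. Choose $\pi\in\Sym(m)^\ell$ which, acting on columns, takes $D$ to $D'$ and moves only columns of $D\cup D'$. If $g\supseteq D$, then $g\pi\supseteq D'$, and every cell of $g\pi$ outside $g$ shares a line with $D$. So if $g$ avoids some non-neighbours of the event $D\subseteq g$, then so does $g\pi$. Conditionally on avoiding them, $D$ is therefore a least likely restriction, whereas unconditionally all restrictions are equally likely.
\end{proof}

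\subsection{Removing the heavy lines}
We match heavy lines one at a time. This may create new heavy lines, but a potential function bounds the number of steps.

\begin{lemma}\label{lem:lower}
If $K=2r+1\ge3$, then $\m(\Alt(m)^\ell)\gg\sqrt n\,m^{1/(2K)}/K\ge n^\theta/K$.
\end{lemma}
\begin{proof}
The second inequality holds because $n\le m^K$. Let $\gamma>0$ be a small absolute constant. If $\gamma m^{1/K}<K^2$, the bound $\sqrt n$ suffices. Otherwise, by Lemma~\ref{lem:parity}, it is enough to show that $A$ is self-separable for $\Sym(m)^\ell$ whenever
\[1\le\mu:=|A|^2/n\le\gamma m^{1/K}/K^2.\]
Put $T=\lceil100K^2\mu\rceil$. Then $T\le101\gamma m^{1/K}$ and $T+K\le m/(2K)$.

For $Z\subseteq V$, let $N(Z)$ be the set of points $x\notin Z$ such that some edge of $A$ contains $x$ and $r$ points of $Z$. Start with $F=Z=Z'=\emptyset$, and stop as soon as one of the following holds:
\begin{itemize}
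\item[(i)] no line is heavy;
\item[(ii)] $T$ steps have been made;
\item[(iii)] $N(Z)$ or $N(Z')$ has more than $m/(2K)$ points.
\end{itemize}
In each step, select a heavy line. If it is a row $v\in V_i$, choose a uniformly random free column $x\in V_i\setminus N(Z)$, add $(v,x)$ to $F$, and add $x$ to $Z$. If it is a column, choose a free row outside $N(Z')$ in the same way, and add that row to $Z'$. There are always at least $m-T-m/(2K)\ge1/q$ choices.

By construction, no edge of $A$ has $r+1$ points in $Z$ or in $Z'$. Among any $2r+1$ cells of $F$, either $r+1$ have their columns in $Z$, or $r+1$ have their rows in $Z'$. Hence $F$ never contains a conflict. By Lemma~\ref{lem:finish}, it remains to show that (i) holds at the end with positive probability.

Consider
\[\Phi=\sum_{C\text{ alive}}|C\setminus F|\,q^{|C\setminus F|}.\]
Initially $\Phi=K|A|^2(k!)^\ell q^K\le4K\mu$. An alive conflict that meets the selected line and has $j$ cells outside $F$ survives the step with probability at most $q$. If it survives, its term changes from $jq^j$ to $(j-1)q^{j-1}$. Its term thus drops by at least $q^j$ in expectation, and no other term increases. So each step lowers $\Phi$ by at least $1/(8K)$ in conditional expectation. As $\Phi\ge0$, the expected number of steps is at most $32K^2\mu$, and (ii) has probability less than $1/3$.

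At each step, a given point enters $Z$ with conditional probability at most $q$. A given $r$-set therefore lies in the final set $Z$ with probability at most $(Tq)^r$. Since $|A|\le m^{K/2+1/(2K)}$ and $K/2+1/(2K)+r/K-r=1$, we obtain
\[\EE|N(Z)|\le|A|\,K2^K(Tq)^r\le4K2^K(101\gamma)^r\,m\le\frac m{20K}.\]
The last inequality holds for all $r\ge1$ once $\gamma$ is small. The same estimate applies to $Z'$, so (iii) has probability at most $1/5$.
\end{proof}

\subsection{A logarithmic gain in three parts}
For type $(m,1,3)$ the process can be kept running for longer by reweighting the available points. The reweighting adapts Johansson's method for colouring graphs with neighbourhoods of bounded chromatic number, presented in \cite[Section~6]{BGG}.

For a probability measure $\alpha$ on a part, put $D(\alpha)=\sum_x\alpha(x)\log(m\alpha(x))\ge0$. The log-sum inequality gives $\alpha(N)\log(m/|N|)\le D(\alpha)+\log2$ for nonempty $N$. Thus, for large $m$,
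\begin{equation}\label{eq:half}
D(\alpha)\le\tfrac1{10}\log m\ \text{ and }\ |N|\le m^{0.7}\quad\Longrightarrow\quad\alpha(N)\le\tfrac12.
\end{equation}
Suppose that $\delta=\alpha(N)\le1/2$. Let $f=-1$ on $N$ and $f=\delta/(1-\delta)$ elsewhere. To \emph{split $\alpha$ along $N$} means to replace it by one of the probability measures $\alpha^\pm=(1\pm f)\alpha$, with a uniformly random sign. This preserves $\alpha$ in expectation and does not enlarge its support. Moreover, $\alpha^+$ vanishes on $N$, and $\log(1+y)\le y$ gives
\begin{equation}\label{eq:split}
\EE D(\alpha^\pm)-D(\alpha)\le\sum_x\alpha(x)f(x)^2\le2\alpha(N).
\end{equation}

\begin{lemma}\label{lem:cube}
If $k=1$ and $\ell=3$, then $\m(\Alt(m)^3)\gg m^{5/3}(\log m)^{1/3}$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a small constant, let $m$ be large, and let $|A|\le E=\gamma m^{5/3}(\log m)^{1/3}$. By Lemma~\ref{lem:parity}, it suffices to find a matching $F$ as in Lemma~\ref{lem:finish}. Put $T=\lceil10^6E^2/m^3\rceil\le m^{0.7}$.

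Call two distinct points \emph{adjacent} if they lie in a common edge of $A$. At least half of the points of $V_i$ lie in at most $2E/m\le m^{0.7}$ edges of $A$. Initially, let both $\alpha_i$ and $\beta_i$ be uniform on these points, and let $F=\emptyset$. We omit the subscript when evaluating at a point. Put $\mathcal D=\sum_i(D(\alpha_i)+D(\beta_i))$. Stop when no line is heavy, or after $T$ steps, or when $\mathcal D>\frac1{10}\log m$.

In each step, select a heavy line. If it is a row $v\in V_i$, sample $x$ from $\alpha_i$. For both $j\ne i$, independently, split $\alpha_j$ along the set of neighbours of $x$ in $V_j$; this is allowed by \eqref{eq:half}. The step \emph{succeeds} if both signs are $+$ and column $x$ is free, and in that case we add $(v,x)$ to $F$. By \eqref{eq:half}, it succeeds with probability at least $1/8$. A heavy column is treated symmetrically, using the measures $\beta_j$. The columns sampled in successful steps are pairwise nonadjacent, and so are the rows sampled in successful steps. Hence $F$ contains no conflict.

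Give the cell $(v,x)$ the weight $w(v,x)=q+2\alpha(x)+2\beta(v)$, and put
\[\Phi=\sum_{C\text{ alive}}\ \prod_{c\in C\setminus F}w(c).\]
Initially all weights are at most $10/m$, so $\Phi\le1000E^2/m^3$. Consider a step at a row $v\in V_i$ and an alive conflict $C$. Let $P$ and $P'$ be the products of the weights of the cells of $C\setminus F$ outside part $i$, before and after the splitting. These cells lie in distinct parts and the signs are independent, so $\EE P'=P$. Thus, if $C$ misses row $v$, its term does not increase in expectation.

Suppose instead that $(v,x_0)\in C$. The new term is $w(v,x_0)P'$ if the step fails, $P'$ if it succeeds with $x=x_0$, and $0$ otherwise. Let $P_0$ be obtained from $P$ by deleting the summand $2\alpha$ from each factor. We always have $P'\ge P_0$. Equality holds after a success with $x=x_0$, because the other columns of $C$ are adjacent to $x_0$. The expected drop of the term is therefore at least
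\[P_0\left(\frac{w(v,x_0)}8-\frac{\alpha(x_0)}4\right)\ge\frac{q^{|C\setminus F|}}8.\]
So each step lowers $\Phi$ by at least $1/192$ in conditional expectation, and $T$ steps are made with probability less than $1/5$.

Finally, let $\Psi$ be the sum of $\alpha(x)\alpha(y)+\beta(x)\beta(y)$ over all adjacent pairs $\{x,y\}$. Adjacent points lie in distinct parts, so $\Psi$ is a martingale. Its initial value is at most $24E/m^2$. By \eqref{eq:split}, a step raises $\mathcal D$ by at most $2\Psi$ in conditional expectation. Hence, at the end,
\[\EE\mathcal D\le6\log2+48TE/m^2\le\tfrac1{100}\log m,\]
and $\mathcal D>\frac1{10}\log m$ has probability at most $1/10$. With positive probability, the process ends with no heavy line.
\end{proof}

\section{Proofs of Theorems~\ref{thm:primitive}, \ref{thm:59} and~\ref{thm:fixed}}\label{sec:primitive}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
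If $G$ is not large-base, combine Lemmas~\ref{lem:hit} and~\ref{lem:order} with $\m(G)\ge\sqrt n$. If $K=1$, then $G\ge\Alt(n)$ and $\m(G)\asymp n$. For $K\ge2$, the upper bound is Lemma~\ref{lem:upper}. The lower bound follows from $\m(G)\ge\sqrt n$ for even $K$, and from Lemma~\ref{lem:lower} and $K\le\log_2n$ for odd $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:59}]
If $\theta\le13/25$, use Theorem~\ref{thm:primitive}. Otherwise $G$ is large-base with $K=3$. Type $(m,3,1)$ is covered by Lemma~\ref{lem:fixed}, and type $(m,1,3)$ by Lemmas~\ref{lem:upper} and~\ref{lem:cube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The case $K=1$ is clear. For $K\ge2$, combine Lemma~\ref{lem:fixed} with Lemma~\ref{lem:lower} or with $\m(G)\ge\sqrt n$. Two $k$-uniform hypergraphs fail to pack exactly when their edge sets are inseparable for $G=\Sym(m)$ acting on $k$-subsets. Their least total size thus lies between $\m(G)$ and $2\m(G)$.
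\end{proof}

\section{Proof of Theorem~\ref{thm:transitive}}\label{sec:transitive}

We begin with groups having a large alternating component. Recall Jordan's theorem that a transitive group of degree at least $2$ contains a fixed-point-free element.

\begin{lemma}\label{lem:giant}
Suppose that a component $H_i$ of degree $d$ contains $\Alt(d)$, and that $t=n/d$ satisfies $2\le t\le d-5$. Then $\Alt(d)$ is a composition factor of $G$, and $d-t-1\le\m(G)\le d+t$.
\end{lemma}
\begin{proof}
The upper bound is Lemma~\ref{lem:wreath}. In both cases below, the domain is partitioned into $d$ \emph{fibres}. Given a set $A$, call a fibre \emph{empty}, \emph{single} or \emph{multiple} according as it has no point, one point or several points of $A$. The empty fibres outnumber the multiple ones by at least $d-|A|$.

\smallskip\noindent\textsc{Assume that $B_i\ne\Omega$.}
Passing to the action on the images of $B_{i-1}$ does not increase $\m$, so we may suppose that $B_{i-1}$ is a point. Let $\Delta_1,\dots,\Delta_b$ be the images of $B_i$, where $2\le b\le t$, and let $N$ be the kernel of the action on them. As $|G:N|\le b!<d!/2$, the group $N$ induces at least $\Alt(d)$ on each $\Delta_j$. Hence $M=[N,N]$ is a subdirect product of copies of $\Alt(d)$ and is normal in $G$. In particular, $\Alt(d)$ is a composition factor of $G$.

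By Scott's lemma \cite{Scott}, a subdirect product of nonabelian simple groups is a direct product of full diagonal subgroups. Since $d\ge7$, every automorphism of $\Alt(d)$ is induced by $\Sym(d)$. We may therefore write $\Delta_j=[d]\times\{j\}$ and partition $[b]$ into classes $I$, so that $M$ is the direct product of groups $\Alt(d)$ acting on the first coordinates of the sets $[d]\times I$. Two points have the same stabiliser in $M$ exactly when they lie in the same set $\{x\}\times I$, so $G$ permutes these sets. Each $g\in G$ thus has the form
\[(x,j)\mapsto(x^{\sigma_I},j^g)\qquad(j\in I).\]
Multiplying by $M$ replaces the $\sigma_I$ by arbitrary permutations of the same parities.

Take the sets $\{x\}\times[b]$ as fibres, and let $|A|\le d-2$. Choose $g$ with no fixed point on $[b]$. We can arrange that every $\sigma_I$ fixes the single fibres and swaps each multiple fibre with an empty one, since two spare empty fibres correct the parity. Then $A\cap A^g=\emptyset$, and so $\m(G)\ge d-1$.

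\smallskip\noindent\textsc{Assume that $B_i=\Omega$.}
Now $H_i$ is a quotient of $G$, so $\Alt(d)$ is a composition factor. The fibres are the $d$ images of $B_{i-1}$, each of size $t$. For a set $U$ of fibres, let $G[U]$ be the pointwise stabiliser of all fibres outside $U$. We claim that $G[U]$ induces at least $\Alt(U)$ on $U$ if $|U|\ge t+3$. Indeed, the group $S$ stabilising each fibre outside $U$ does so, and $S/G[U]$ embeds in a direct power of $\Sym(t)$, which has no section $\Alt(U)$.

Let $|A|\le d-t-2$. Reserve a set $U$ of $t+2$ empty fibres, and pair the multiple fibres with distinct empty fibres outside $U$. Fix $\Delta_0\in U$, and choose $h\in G$ that stabilises $\Delta_0$ and has no fixed point in it. By the claim, we can modify $h$ outside $\Delta_0$ so that it swaps the paired fibres and stabilises all other fibres outside $U$; the parity is corrected inside $U\setminus\{\Delta_0\}$.

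For each single fibre $\Delta$, choose $c\in G[U\cup\{\Delta\}]$ with $\Delta^c=\Delta_0$, and put $h_\Delta=chc^{-1}$. This element stabilises $\Delta$, has no fixed point in $\Delta$, and agrees with $h$ on the fibres outside $U\cup\{\Delta\}$. Consequently
\[g=h\prod_{\Delta\text{ single}}h^{-1}h_\Delta\]
agrees with $h_\Delta$ on each single fibre $\Delta$, and with $h$ on the multiple fibres. Hence $A\cap A^g=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
Let $n$ be large, and fix a maximal chain of blocks. Every composition factor of $G$ is a section of a component. Suppose first that a component of degree $d>n^{2/3}$ contains $\Alt(d)$. Then $d<n$, and all other components have smaller degree. Lemma~\ref{lem:giant} gives $\alt(G)=d$ and $|\m(G)-d|\le n/d+1$.

Suppose that there is no such component. Comparing orders by means of Lemma~\ref{lem:order} gives $\alt(G)\le n^{2/3}$, so we must show that $\m(G)\ll n^{2/3}$. If all $d_i\le n^{2/3}$, then some product of them lies in $[n^{1/3},n^{2/3}]$: take a single $d_i\ge n^{1/3}$ if there is one, and otherwise the first partial product to reach $n^{1/3}$. Lemma~\ref{lem:wreath} then applies.

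Otherwise, let $H$ be the component of degree $d>n^{2/3}$, and put $t=n/d<n^{1/3}$. By Lemma~\ref{lem:wreath}, $\m(G)\le2t\,\m(H)$. If $H$ is large-base with $K=2$, Theorem~\ref{thm:fixed} gives $\m(G)\ll t\sqrt d\le n^{2/3}$. If $t\le n^{1/5}$, Theorem~\ref{thm:59} gives $\m(G)\ll td^{5/9}\log n\le n^{29/45}\log n$. In the remaining case, Lemma~\ref{lem:order} gives $L:=\log(e|H|)\ll n^{4/15}\log n$. Apply Lemma~\ref{lem:hit} to $H$ with $|X|=\lceil d\sqrt{L/n}\rceil$. Lemma~\ref{lem:wreath} yields $\m(G)\ll\sqrt{nL}\ll n^{19/30}\log n$. All three bounds are $O(n^{2/3})$.

Finally, let $G=\Sym(d)\wr\Sym(d)\wr\Sym(d)$ and $|A|\le d^2/4$. Call a block \emph{sparse} if it contains at most $d/2$ points of $A$. More than half of the blocks of size $d^2$ are sparse, so we can permute them in such a way that every block is sparse or has a sparse image. Consider a block and its image. One of them, say $P$, is sparse, so $A$ meets at most $d/2$ of its blocks of size $d$, and these are sparse. Match them with sparse blocks of size $d$ in the other one, $Q$, which has more than $d/2$ of these. Two sparse blocks of size $d$ admit a bijection matching no two points of $A$. Extend these maps to a block-preserving bijection between $P$ and $Q$. Together, these bijections define $g\in G$ with $A\cap A^g=\emptyset$.
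\end{proof}

\section{Proof of Theorem~\ref{thm:affine}}\label{sec:affine}

We choose all but one coordinate of an affine map at random. The last coordinate comes from the observation, familiar from affine blocking sets, that a set lying in a hyperplane misses a parallel hyperplane.

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Let $A\subseteq\FF_2^d$ with $n\le|A|^2\le(n\log n)/5$, and put $N=n/2$. Choose affine surjections $\varphi,\psi\colon\FF_2^d\to\FF_2^{d-1}$ independently and uniformly. Let $u$ and $v$ span the kernels of their linear parts, and put
\[P=\{(a,b)\in A\times A\mid\varphi(a)=\psi(b)\}.\]
The sums of the subsets of $P$ of even size form a subspace $U$.

Suppose that $U$ contains neither $(u,0)$ nor $(0,v)$. Then some linear form $(x,y)\mapsto f(x)+f'(y)$ vanishes on $U$ and has $f(u)=f'(v)=1$. It takes a constant value $\kappa$ on $P$. The maps $x\mapsto(\varphi(x),f(x))$ and $y\mapsto(\psi(y),f'(y)+\kappa+1)$ are affine bijections that send $A$ to disjoint sets. Hence $A$ is self-separable.

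Otherwise, let $I\subseteq P$ be a smallest set of even size with sum $(u,0)$ or $(0,v)$, and let $t=|I|$. By symmetry, consider the sum $(u,0)$. We claim that the first coordinates of any $t-1$ members of $I$ are affinely independent modulo $u$. If not, the first coordinates of a nonempty proper subset $J\subset I$ of even size have their sum in $\langle u\rangle$. As $J\subseteq P$, the second coordinates have their sum in $\langle v\rangle$. Then $J$ or $I\setminus J$ has sum $(u,0)$ or $(0,v)$, against minimality.

At most $|A|^{2t-1}/t!$ subsets of $A\times A$ of size $t$ have second coordinates summing to $0$. For each of them, the first coordinates sum to $u$ with probability at most $1/N$. Given $u$ and $\psi$, the probability that $\varphi$ takes prescribed values at $t-1$ points that are affinely independent modulo $u$ is at most
\[\frac1N\prod_{i=0}^{t-3}\frac1{N-2^i}\le4N^{1-t}.\]
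The probability that $U$ contains $(u,0)$ or $(0,v)$ is therefore at most
\[2\sum_{t\ge2}\frac{|A|^{2t-1}}{t!}\cdot\frac4{N^t}\le\frac8{|A|}e^{|A|^2/N}\le8n^{-1/10}<1.\qedhere\]
\end{proof}

\end{document}
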